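# A short proof that high-type post-critical sets are porous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheraghi proved that, for quadratic polynomials and Inou–Shishikura maps with a non-Brjuno rotation number of high type, the post-critical set is non-uniformly porous away from the fixed point, and so has zero area. We give a short proof that uses only the existence of the Inou–Shishikura renormalization and classical function theory. One further paragraph gives the same conclusion for Brjuno rotation numbers.

## 1. Introduction

Let $p(x)=x(1+x)^2$, and let $v=p(-1/3)=-4/27$ be its non-zero critical value. Let $U\ni 0,-1/3$ be the Inou–Shishikura Jordan domain. It is the image under $z\mapsto -4z/(1+z)^2$ of the exterior, in the sphere, of the ellipse $\big(\frac{x+0.18}{1.24}\big)^2+\big(\frac{y}{1.04}\big)^2\le 1$. The class $\mathcal F_\alpha$ consists of the maps
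$$p\circ\varphi^{-1}:\varphi(U)\to\mathbb C,\qquad \varphi \text{ univalent on } U,\quad \varphi(0)=0,\quad \varphi'(0)=e^{-2\pi i\alpha},$$
together with $P_\alpha(z)=e^{2\pi i\alpha}z+z^2$. We conjugate $P_\alpha$ linearly so that its critical value is also $v$. The post-critical set $\mathcal{PC}(f)$ is the closure of the orbit of $v$. Let $\mathrm{HT}_N$ be the set of irrationals $[0;a_1,a_2,\dots]$ with all $a_j\ge N$.

**Theorem 1.** *There are $N$ and $\kappa>0$ with the following property. Let $\alpha\in \mathrm{HT}_N$, $f\in\mathcal F_\alpha$ and $z\in\mathcal{PC}(f)\setminus\{0\}$. Then there are arbitrarily small $r>0$ such that $B(z,r)$ contains a ball of radius $\kappa r$ disjoint from $\mathcal{PC}(f)$. In particular, by the Lebesgue density theorem, $\mathcal{PC}(f)$ has zero area.*

**Previous results.** For non-Brjuno $\alpha$ this is the main theorem of Cheraghi [C1, Theorem A], where $N$ is likewise an unspecified large constant. For $P_\alpha$ with Brjuno $\alpha\in\mathrm{HT}_N$, Cheraghi [C2] used finer estimates to prove zero area, and porosity outside the closed Siegel disk. Lim [L] recently proved zero area for $P_\alpha$ with arbitrary $\alpha$, by way of porosity at almost every point. His proof rests on the a priori bounds of Dudko and Lyubich, and concerns quadratic polynomials and their sector renormalization towers.

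**What is new.** We keep Cheraghi's plan. We follow $z$ down the renormalization tower to points $z_n$, find a hole when $|z_n|$ is large compared with the rotation number $\alpha_n$, and carry the hole back up. The nested changes of coordinates come from [BC, C1], and the final summation goes back to Yoccoz [Y]. The two long parts of [C1] are replaced as follows.

1. The analysis of Fatou coordinates [C1, §6] is replaced by one formula on one vertical line (Lemma 4). Averaging over a unit interval turns the Abel equation into a differential equation, which we integrate.
2. The nested neighbourhoods, slit domains, hyperbolic contraction and tracking of critical points [C1, §§3, 5] are not needed. The map that carries a hole to the top is a factor of a return map, so it is at most six-to-one at any depth (Proposition 9). The holes shrink because return times grow.

The statement is also stronger. To my knowledge, porosity at every point of the Siegel disk boundary, for all Brjuno $\alpha\in\mathrm{HT}_N$, is new. A footnote to [C2, Theorem D] expresses doubt that it holds.

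**Conventions.** We first fix a large integer $K$ and then take $N$ large in terms of $K$. Positive constants $C,c$ may change from line to line and may depend on $K$, but not on $f$, $\alpha$, $z$ or the level $n$. A constant is *absolute* if it does not depend on $K$ either. "Koebe" refers to the standard distortion theorems for univalent maps. A *lift* is a lift under the antiholomorphic covering
$$E(w)=v\,\overline{e^{2\pi i w}},\qquad |E(w)|=\tfrac4{27}e^{-2\pi \operatorname{Im} w}.$$

## 2. The renormalization scheme

Our only dynamical input is the construction of near-parabolic renormalization [IS, Theorem 2.1, Main Theorems 1 and 3, Corollary 4.2]. We state it in the petal formulation of [BC, §1.5, Propositions 12 and 13]. Both sources predate [C1].

**Theorem 2 (Inou–Shishikura).** *There are a bounded simply connected domain $V\supset\overline U$ with $-1\notin V$, and an integer $k\ge2$, such that the following holds for all sufficiently small $\alpha>0$ and all $f\in\mathcal F_\alpha$.*

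*(i) $2\le|f''(0)|\le7$.*

*(ii) (Inverse Fatou coordinate.) There is a univalent map $\Psi:\{0<\operatorname{Re}w<L\}\to \operatorname{Dom}f\setminus\{0\}$, with $\frac1{2\alpha}\le L\le\frac1\alpha$, such that $\Psi(1)=v$, $\Psi(w+1)=f(\Psi(w))$, and $\Psi(w)\to0$ as $\operatorname{Im}w\to+\infty$.*

*(iii) (Renormalization.) There is a map $g=p\circ\varphi^{-1}$, with $\varphi$ univalent on $V$, $\varphi(0)=0$ and $g'(0)=e^{2\pi i/\alpha}$, with the following property. Every point of $\varphi(V)\setminus\{0\}$ has a lift $\sigma$ near which $H=\Psi^{-1}\circ f^k\circ\Psi$ is defined and satisfies $0<\operatorname{Re}H<2$ and $E\circ H=g\circ E$.*

In the construction, $k$ is fixed in the parabolic limit and $L=1/\alpha-\text{const}$. We use these numbers only in the next lemma, which says that $g$ is a first return map. After that we need only a strip of fixed width. Put
$$\Sigma=\{1<\operatorname{Re}w<2K-1\}.$$
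A *step* of $g$ is a pair $(w,w')\in\Sigma^2$ with $E(w')=g(E(w))$. Its *germ* is the holomorphic germ $F$ with $F(w)=w'$ and $E\circ F=g\circ E$. Note that $g$ vanishes only at $0$, since $-1\notin V$.

**Lemma 3.** *For every step there is an integer $t$ with $2\le t\le2/\alpha$ such that $\Psi\circ F=f^t\circ\Psi$ near $w$. Moreover, if $f^j(\Psi(w))=\Psi(w'')$ with $0\le j\le t$ and $w''\in\Sigma$, then $w''\equiv w$ or $w''\equiv w'$ modulo $\mathbb Z$.*

*Proof.* Since $\alpha$ is small, $L>2K+k$. Let $\sigma=w+m$ be the lift given by (iii). Then $\operatorname{Re}\sigma+k\ge L$, since otherwise $H(\sigma)=\sigma+k$ would have real part greater than $2$. So $0<m<L$. Also $w'=H(\sigma)+l$ for an integer $l$ with $0\le l<2K$. Hence $t=m+k+l$ works.

If $j\le m$, then $w''=w+j$. If $j\ge m+k$, then $w''=w'-(t-j)$. Otherwise, applying $f^{m+k-j}$ gives $\Psi(w''+m+k-j)=\Psi(H(\sigma))$, so $w''\equiv w'$. ∎

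Now fix $\alpha\in\mathrm{HT}_N$ and $f\in\mathcal F_\alpha$. Put $\alpha_0=\alpha$ and $\alpha_{n+1}=1/\alpha_n \bmod 1$, so that all $\alpha_n\le 1/N$. Start with $f_0=f$. Theorem 2 applied to $f_n$ gives $\Psi_n$ and $g_{n+1}=p\circ\varphi_{n+1}^{-1}$. Let $f_{n+1}\in\mathcal F_{\alpha_{n+1}}$ be the restriction of $g_{n+1}$ to $\varphi_{n+1}(U)$.

We have $E(2)=v$ and $\Psi_n(2)=f_n(v)$. So by Lemma 3, if $v$ can be iterated $m$ times by $f_{n+1}$, it can be iterated more than $m$ times by $f_n$. Hence every orbit $O_n=\{f_n^m(v):m\ge0\}$ is defined. Moreover,
$$\Psi_n(w)\in O_n\iff E(w)\in O_{n+1}\qquad(w\in\Sigma).\tag{1}$$
To see this, lift the successive points of $O_{n+1}$ to $1<\operatorname{Re}w\le2$. By Lemma 3, the orbit of $v$ under $f_n$ passes in turn through the $\Psi_n$-images of these lifts and of their integer translates in $\Sigma$. It meets $\Psi_n(\Sigma)$ nowhere else.

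The same description shows that if $O_{n+1}$ is finite, so is $O_n$. Theorem 1 is trivial at isolated points of $\mathcal{PC}(f)$. **From now on, $z\neq0$ is an accumulation point of $O_0$.** Then every $O_n$ is infinite, so no critical orbit ever repeats a point.

## 3. One formula for the Fatou coordinate

In this section we fix $n$ and write $f,\alpha,\Psi$ for $f_n,\alpha_n,\Psi_n$. Write $f(x)=e^{2\pi i\alpha}x(1+bx+\cdots)$, where $1\le|b|\le7/2$. By Koebe, $f$ is univalent on a fixed disk about $0$, and $e^{2\pi i\alpha}/f(x)=1/x-b+O(x)$ uniformly.

Let $\hat f$ denote $f$ in the coordinate $u=-1/(bx)$. There is thus an absolute $M\ge2$ with
$$|e^{2\pi i\alpha}\hat f(u)-u-1|\le\tfrac1{100}\qquad(|u|\ge M).\tag{2}$$
Two immediate consequences are
$$|\hat f(u)-u-1|\le\tfrac1{10}\qquad\big(M\le|u|\le\tfrac1{100\alpha}\big),\tag{3}$$
$$|\hat f(u)|\ge|u|-M\qquad\text{wherever $\hat f$ is defined.}\tag{4}$$
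Put $Y=-1/(b\Psi)$ on $\{0<\operatorname{Re}w<2K\}$. This map is univalent, omits $0$, and satisfies $Y(w+1)=\hat f(Y(w))$.

**Lemma 4.** *(a) There is a complex number $I_0$ with $|I_0|\le7K^4$ such that, for every real $y$,*
$$(1+\varepsilon)\,Y(K+iy)=e^{2\pi\alpha y}I_0+i(1+\varepsilon')\,\frac{e^{2\pi\alpha y}-1}{2\pi\alpha}\tag{5}$$
*for some complex $\varepsilon,\varepsilon'$ of modulus at most $1/100$.*

*(b) $\Psi|_\Sigma$ has a lift $\chi:\Sigma\to\Sigma$.*

*Proof.* Since $Y$ omits $0$, the one-quarter theorem gives
$$\left|\frac{Y'(w)}{Y(w)}\right|\le\frac4{K-|\operatorname{Re}w-K|}.\tag{6}$$
Hence $|Y(K)|\le K^4|Y(1)|\le\frac{27}4K^4$. For $K$ large we also get
$$\left|\frac{Y(w+s)}{Y(w)}-1\right|\le\frac1{200M}\qquad(\operatorname{Re}w=K,\ 0\le s\le1).\tag{7}$$
On the line $\operatorname{Re}w=K$ we cannot have $|Y(w)|=M$, since (7) with $s=1$ would contradict (3). As $Y\to\infty$ at the top of the line, $|Y|>M$ on the whole line.

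Now define the average
$$I(y)=\int_{iy}^{iy+1}e^{2\pi i\alpha\zeta}\,Y(K+\zeta)\,d\zeta .$$
Write $w=K+iy$. By (7), and since $\alpha$ is small, $I(y)=e^{-2\pi\alpha y}(1+\varepsilon)Y(w)$ with $|\varepsilon|\le1/100$. On the other hand,
$$I'(y)=ie^{-2\pi\alpha y}\big(e^{2\pi i\alpha}Y(w+1)-Y(w)\big),$$
and by (2) the bracket is within $1/100$ of $1$. Integrating from $0$ to $y$ gives (5) with $I_0=I(0)$.

For (b), note that $I$ never vanishes and $\operatorname{Im}I$ is strictly increasing. So $I$ meets the real axis at most once, and its argument varies by at most $2\pi$. Thus $\arg Y$ varies by at most $7$ on the line, and by (6) it varies by at most $7+8\log K$ on $\Sigma$. The image of a lift of $\Psi|_\Sigma$ therefore has width at most $(7+8\log K)/2\pi<2K-3$. Some integer translate of it lies in $\Sigma$. ∎

We read off one consequence of (5) from each half of the line. For $y\ge0$ and $\alpha$ small, the right side of (5) has modulus at least $(\frac12e^{2\pi\alpha y}-1)/(2\pi\alpha)$. With (7) this gives
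$$|E(w)|^{-\alpha}\le C\big(1+\alpha|Y(w)|\big)\qquad(K\le\operatorname{Re}w\le K+1),\tag{8}$$
the case $\operatorname{Im}w<0$ being trivial.

The lower half of the line produces holes. Say that $f_n$ has a *hole at radius $r$* if there is $x$ with $|x|=r$ such that $f_n$ is defined on $B(x,r/30)$ and maps this ball into $\mathbb C\setminus O_n$.

**Lemma 5.** *Let $r_1=1/(7000K^4)$. Then $f_n$ has a hole at every radius $r\in[200\alpha_n,r_1]$.*

*Proof.* By (5),
$$|Y(K-i\tau)+i\tau|\le\tau/10\qquad\big(700K^4\le\tau\le\tfrac1{100\alpha}\big).$$
Let $700K^4\le T\le\frac1{500\alpha}$. The curve $\Gamma=\{Y(K-i\tau):T\le\tau\le4T\}$ stays in $|\operatorname{Re}u|\le0.4T$ and crosses the band $-3T<\operatorname{Im}u<-2T$ from top to bottom.

Put $u_*=-T-\frac52iT$, and let $u\in B(u_*,T/10)$. By (3), the orbit of $u$ reaches $\operatorname{Re}u\ge T/2$ within $2T$ iterations without leaving the band. The polygonal line through this orbit must therefore meet $\Gamma$. So some $\hat f^j(u)$ with $j\ge1$ is within $1.1$ of a point $Y(w)\in\Gamma$.

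By (3), $|Y(w+1)-Y(w)|\ge0.9$, so $|Y'(w)|\ge1/2$ by Koebe on $B(w,K)$. The one-quarter theorem then gives $\hat f^j(u)=Y(w'')$ with $|w''-w|<10$. Thus $w''\in\Sigma$ and $\operatorname{Im}w''<10-T$. Since $K$ is large, $E(w'')$ lies outside the bounded set $p(V)\supset O_{n+1}$. By (1), $\Psi(w'')\notin O_n$. Since $O_n$ is forward invariant, $\hat f(u)$ does not correspond to a point of $O_n$.

In the original coordinate, $B(u_*,T/10)$ contains $B(x,|x|/30)$, where $x=-1/(bu_*)$. As $T$ varies, $|x|$ takes every value in $[200\alpha,r_1]$. ∎

## 4. Going down the tower

Let $\chi_n$ be the lift of $\Psi_n$ from Lemma 4(b). For $n\ge1$ put
$$\Theta_n=\Psi_0\circ\chi_1\circ\dots\circ\chi_{n-1}:\Sigma\to\mathbb C .$$
This map is injective, and is holomorphic or antiholomorphic. By (1) and induction,
$$\Theta_n(w)\in O_0\iff E(w)\in O_n.\tag{9}$$

A step of $g_n$ is said to have *level* $n$. Such a step $(w,w')$, with germ $F$, has *length* $\ell$ if
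$$\Theta_n\circ F=f^\ell\circ\Theta_n\quad\text{near }w.$$
We then say that it *covers* the points $f^j(\Theta_n(w))$ for $0\le j\le\ell$. If $E(w)\in\overline{O_n}$, the length is unique. Indeed, the identity then holds at some point that $\Theta_n$ maps into $O_0$, and $O_0$ never repeats.

**Subdivision.** Let $n\ge1$. Let $(w,w')$ be a step of level $n+1$ with germ $F$, and suppose that $\Psi_n\circ F=f_n^t\circ\Psi_n$ near $w$, with $t\ge2$. Put $\xi_0=\chi_n(w)$ and $\xi_t=\chi_n(w')$. For $0<l<t$, let $\xi_l\in\Sigma$ be *any* lift of $f_n^l(\Psi_n(w))$.

Each $(\xi_l,\xi_{l+1})$ is a step of level $n$. If $F_l$ is its germ, then
$$\chi_n\circ F=F_{t-1}\circ\dots\circ F_0\circ\chi_n\quad\text{near }w,$$
because both sides lift $f_n^t\circ\Psi_n$ and agree at $w$. So if these $t$ steps have lengths, their sum is a length for $(w,w')$. Moreover, $(w,w')$ then covers every point that one of them covers.

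**Lemma 6.** *Every step of level $n$ has a length $\ell\ge2^n$. If $m\ne m'$ and both $f^m(v)$ and $f^{m'}(v)$ lie in $\Theta_{n+1}(\Sigma)$, then $|m-m'|\ge2^n$.*

*Proof.* The first claim follows by induction from Lemma 3 and subdivision.

For the second, write the two points as $\Theta_n(\xi)$ and $\Theta_n(\xi')$ with $\xi,\xi'\in\chi_n(\Sigma)$. Since $E\circ\chi_n=\Psi_n$ is injective, (9) shows that $E(\xi)$ and $E(\xi')$ are distinct points of $O_n$. One of them is an iterate of the other, so $\xi$ and $\xi'$ are joined by a non-empty chain of steps of level $n$. The total length of this chain is $|m-m'|$, because $O_0$ never repeats. ∎

**Lemma 7.** *Put $z_0=z$. For each $n\ge1$ there is a step $(w_n,w_n')$ of level $n$ that covers $z$, has both real parts in $[K-1,K+2]$, and for which $z_n=E(w_n)$ is an accumulation point of $O_n$. These steps can be chosen so that, for all $n\ge0$,*
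$$|z_{n+1}|^{-\alpha_n}\le C\big(1+\alpha_n/|z_n|\big).\tag{10}$$

*Proof.* Suppose $z_n$ has been found. Let $\zeta_m$ be the lift of $f_{n+1}^m(v)$ with $K\le\operatorname{Re}\zeta_m<K+1$. Let $t_m$ be the integer that Lemma 3 gives for $(\zeta_m,\zeta_{m+1})$. From $f_n^{K-1}(v)=\Psi_n(\zeta_0)$ onwards, every point of $O_n$ has the form
$$x=f_n^j(\Psi_n(\zeta_m)),\qquad0\le j<t_m\le2/\alpha_n.\tag{11}$$
By (4), $|Y(\zeta_m)|\le1/|x|+2M/\alpha_n$. So (8) gives
$$|E(\zeta_m)|^{-\alpha_n}\le C\big(1+\alpha_n/|x|\big).$$

Let $x\to z_n$ through distinct points of $O_n$. Then $m\to\infty$, and $E(\zeta_m)$ stays in a compact subset of $\varphi_{n+1}(\overline U)\setminus\{0\}$. Along a subsequence, $j$ is constant and $(\zeta_m,\zeta_{m+1})$ converges to a step $(\zeta,\zeta')$. Let $t$ be the integer of Lemma 3 for the limit step. Its identity also holds at $\zeta_m$ for large $m$ in the subsequence. Since $O_n$ never repeats, $t=t_m>j$. Hence $z_n=f_n^j(\Psi_n(\zeta))$.

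Put $(w_{n+1},w'_{n+1})=(\zeta-1,\zeta'+1)$. Then $z_{n+1}=E(\zeta)$ is an accumulation point of $O_{n+1}$, and (10) holds. The new step corresponds to $t+2$ iterations of $f_n$, and reaches $z_n$ after $j+1$ of them. If $n=0$, it therefore covers $z$. If $n\ge1$, subdivide it. Since $0<j+1<j+2<t+2$, we are free to choose $(\xi_{j+1},\xi_{j+2})=(w_n,w_n')$. So again it covers $z$. ∎

## 5. Carrying a hole to the top

We need the classical compactness of maps of bounded valence, which goes back to Montel and Cartwright. We include a proof.

**Lemma 8.** *Let $Q\subset\mathbb C$ be a domain, $X\subset Q$ a compact set, and $0<\delta<\operatorname{dist}(X,\partial Q)$. There is $\kappa_1>0$ such that every holomorphic or antiholomorphic map $G:Q\to\mathbb C$ that is at most six-to-one satisfies*
$$G(B(s,\delta))\supset B\big(G(s),\kappa_1|G(s')-G(s)|\big)\qquad(s,s'\in X).$$

*Proof.* We may assume $G$ is holomorphic. Suppose $G_m,s_m,s_m'$ violate the claim with $\kappa_1=1/m$. Normalize so that $G_m(s_m)=0$ and $\max|G_m|=1$ on $\overline B(s_m,\delta)$. Pass to a subsequence along which $s_m\to s$ and the at most twelve points where $G_m\in\{0,1\}$ converge in the sphere.

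Away from the limits of these points, Montel's theorem gives a locally uniformly convergent subsequence. Its limit is finite, because the $G_m$ are bounded near $s$. By the maximum principle the convergence extends to all of $Q$. The normalization makes the limit non-constant. So, by Rouché's theorem, $G_m(B(s_m,\delta))$ eventually contains a fixed disk about $0$, while $G_m(s_m')$ stays bounded. This is a contradiction. ∎

**Proposition 9.** *There is an absolute $\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, and suppose that $f_n$ has a hole at radius $\theta|z_n|$ for infinitely many $n$. Then the conclusion of Theorem 1 holds at $z$, with $\kappa$ depending only on $\theta$.*

*Proof.* Fix a Riemann map $\rho:\mathbb D\to V$ with $\rho(0)=0$. Fix $\eta>0$ with $\overline U\subset\rho(B(0,e^{-2\eta}))$, and put
$$Q=\{s:\operatorname{Re}s<\eta,\ |\operatorname{Im}s|<4\}.$$
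Let $n\ge2$ be a level with a hole. Write $z_n=\varphi_n(\rho(a))$, where $0<|a|<e^{-2\eta}$. On $Q$ define
$$\gamma(s)=\varphi_n(\rho(ae^s)),\qquad\text{so that}\qquad g_n(\gamma(s))=p(\rho(ae^s)).$$

*Step 1: a chart of bounded valence.* By Koebe, $\gamma'(s)/z_n$ and $\log(\gamma(s)/z_n)-s$ are bounded on $Q$ by an absolute constant. So is $\log\big(g_n(\gamma(s))/g_n(z_n)\big)-s$, because the fixed function $p(\rho(x))/x$ has no zero in $\mathbb D$.

Let $\Lambda$ and $\widetilde\Lambda$ be the lifts of $\gamma$ and $g_n\circ\gamma$ with $\Lambda(0)=w_n$ and $\widetilde\Lambda(0)=w_n'$. Their real parts differ from $K$ by at most an absolute constant. As $K$ is large, both take values in $\Sigma$. Hence $(\Lambda(s),\widetilde\Lambda(s))$ is a step of level $n$ for every $s\in Q$.

Let $\ell$ be the least length of any of these steps. Then $f^\ell\circ\Theta_n\circ\Lambda$ is defined on all of $Q$, and the identity theorem gives
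$$f^\ell\circ\Theta_n\circ\Lambda=\Theta_n\circ\widetilde\Lambda\quad\text{on }Q.$$
In particular, $\ell$ is the unique length of $(w_n,w_n')$. This step covers $z$, so there is $j\le\ell$ such that $G=f^j\circ\Theta_n\circ\Lambda$ satisfies
$$G(0)=z,\qquad f^{\ell-j}\circ G=\Theta_n\circ\widetilde\Lambda.\tag{12}$$
Thus $G(s)=G(s')$ implies $p(\rho(ae^s))=p(\rho(ae^{s'}))$. Since $p$ is cubic and $e^s$ is at most two-to-one on $Q$, the map $G$ is at most six-to-one.

*Step 2: the hole.* Let $B(x,|x|/30)$ be the hole, with $|x|=\theta|z_n|$. If $\theta_0$ is small, Koebe gives $x\in\varphi_n(\rho(B(0,|a|)))$. So $x=\gamma(s_1)$ for some $s_1$ in the rectangle
$$X=[\log\theta-C,\,0]+i[-\pi,\pi].$$
Since $|\gamma'|\le C|z_n|$, the map $\gamma$ sends $B(s_1,\delta)$ into the hole for some $\delta=\delta(\theta)<\operatorname{dist}(X,\partial Q)$.

If $G(s)\in O_0$, then (12) and (9) give $g_n(\gamma(s))\in O_n$. So the open set $G(B(s_1,\delta))$ misses $O_0$, and hence misses $\mathcal{PC}(f)$. Put $d_n=|G(s_1)-z|>0$. By Lemma 8, with $\kappa_1=\kappa_1(\theta)\le1$,
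$$B(G(s_1),\kappa_1d_n)\subset B(z,2d_n)\setminus\mathcal{PC}(f),\qquad B(z,\kappa_1d_n)\subset G(Q).$$

*Step 3: $d_n\to0$.* Given $\epsilon>0$, choose $m\ne m'$ with $f^m(v),f^{m'}(v)\in B(z,\kappa_1\epsilon)$. If $d_n\ge\epsilon$, both points lie in $G(Q)$. By (12), their images under $f^{\ell-j}$ both lie in $\Theta_n(\Sigma)$. Lemma 6 then gives $|m-m'|\ge2^{n-1}$, which fails for large $n$.

So we may take $r=2d_n$ and $\kappa=\kappa_1/2$. ∎

## 6. Proof of Theorem 1

Put
$$\mathcal B_n=\log\frac1{\alpha_n}+\alpha_n\log\frac1{\alpha_{n+1}}+\alpha_n\alpha_{n+1}\log\frac1{\alpha_{n+2}}+\cdots=\log\frac1{\alpha_n}+\alpha_n\mathcal B_{n+1}.$$
Recall that $\alpha$ is Brjuno if the denominators of its convergents satisfy $\sum q_m^{-1}\log q_{m+1}<\infty$. This holds if and only if the $\mathcal B_n$ are finite [Y, §1.5].

By Koebe, $|z_n|\le C$ for $n\ge1$. Fix a constant $\theta\le\theta_0$ such that $\theta|z_n|\le r_1$ for all $n\ge1$. If $\theta|z_n|\ge200\alpha_n$ for infinitely many $n$, then Lemma 5 and Proposition 9 finish the proof.

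Otherwise $|z_n|\le C\alpha_n$ for all large $n$, and (10) becomes
$$\log\frac1{|z_n|}\ \ge\ \log\frac1{\alpha_n}+\alpha_n\log\frac1{|z_{n+1}|}-C .$$
Iterate this inequality, using that the $|z_m|$ are bounded and that $\alpha_m\le1/2$. We get
$$\log\frac1{|z_n|}\ge\mathcal B_n-2C\qquad\text{for all large }n.\tag{13}$$
For non-Brjuno $\alpha$ this is impossible, since $z_n\ne0$. **This proves [C1, Theorem A].**

**The Brjuno case.** It remains to find holes when (13) holds. We claim that
$$\log\frac1{|x|}\le\mathcal B_n+C'\qquad(x\in O_n,\ n\ge1)\tag{14}$$
for a suitable constant $C'$.

For $n\ge1$, Koebe gives $c|x|\le|f_n(x)|\le C|x|$ on $\varphi_n(U)$. Together with (2), this shows that $|\hat f_n(u)|\le|u|+C$ wherever $\hat f_n$ is defined.

Write $x=f_n^l(v)$ and induct on $l$, for all $n$ at once. If $l<K$, then $|x|\ge c$, so (14) holds for large $C'$. Otherwise $x$ has the form (11) with $m<l$. Since $E(\zeta_m)\in p(V)$, we have $\operatorname{Im}\zeta_m\ge-C$. So (5) and (7) give
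$$\frac1{|x|}\le C\Big(|Y(\zeta_m)|+\frac1{\alpha_n}\Big)\le\frac{C_1}{\alpha_n}\,|f_{n+1}^m(v)|^{-\alpha_n}$$
for a constant $C_1\ge1$. By the induction hypothesis,
$$\log\frac1{|x|}\le\log C_1+\log\frac1{\alpha_n}+\alpha_n(\mathcal B_{n+1}+C')\le\mathcal B_n+C',$$
provided $C'\ge2\log C_1$. This proves (14).

By (13) and (14), $O_n$ misses $B(0,c|z_n|)$ for all large $n$. Since $|f_n(x)|\le C|x|$, the map $f_n$ then has a hole at radius $\theta'|z_n|$ for a small constant $\theta'$. Proposition 9 applies again, and Theorem 1 is proved. ∎
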